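\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\charF}{\operatorname{char}\F}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Classification of Representable
Graphical Symplectic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ganguly proved that Chow's symplectic matroid $\cS(G)$ of a $3$-connected
simple graph $G$ is representable over a field $\F$ exactly when $\F$ has
characteristic two, any two cycles of $G$ meet, and $|\F|>2$ or $G\cong K_5$.
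We give a short, self-contained proof. Isotropy forces the planes spanned by
the two columns of each edge to contain one common nonzero vector, and this
vector excludes both the other characteristics and disjoint cycles. For the
converse, a single Kempe change supplies the required flow. The proof needs no
normal form, no minors and no structure theorem for graphs without disjoint
cycles. We also reprove Ganguly's classifications for loopless graphs without
disjoint cycles in characteristic two and for all graphs in the other
characteristics.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A symplectic matroid is an analogue of a matroid whose elements come in pairs
$\{e,e^*\}$ and whose linear models are totally isotropic subspaces
\cite{BGW}. Chow \cite{Chow} constructed such a matroid $\cS(G)$ from every
graph $G$, with one pair for each edge. Over finite fields, isotropic subspaces
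describe quantum stabilizer codes, and this led Sarvepalli \cite{Sarvepalli} to
ask when $\cS(G)$ has a linear model.

Ganguly \cite{Ganguly} answered the question over every field for $3$-connected
simple graphs. His proof puts a representation into a normal form, using the
unique representability of regular matroids \cite{BL}. It excludes
characteristic $\neq2$ by contracting to a fan of triangles. It excludes
disjoint cycles by a separate argument, which passes through rigidly linked
cycles, prism subdivisions and Menger's theorem. The remaining graphs are taken
from the classification of Dirac \cite{Dirac} and Lov\'asz \cite{Lovasz}, and a
flow is constructed for each family. We know of no other proof.

\subsection{Main results}\label{subsec:main}

We prove Ganguly's theorem \cite[Thm.~6.11]{Ganguly} without any of these
steps. Apart from linear algebra, the proof uses only the two textbook facts on
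cycles stated in Section~\ref{subsec:graphs}.

\begin{enumerate}
\item \emph{A common vector.} In a representation for a $3$-connected simple
graph, each vertex $v$ has a linear functional that is nonzero precisely on the
columns of the edges at $v$. Isotropy for the two ends of an edge is then an
equation involving that edge alone. It says that the two columns of the edge
span a vector $c$ that does not depend on the edge
(Proposition~\ref{prop:common}). Cycles with two stars now force $2=0$, and
cycles with one star all span $c$, so that no two cycles are disjoint
(Corollary~\ref{cor:necessity}).

\item \emph{Flows.} If a bridgeless graph has no two disjoint cycles, then a
$\mathbb{Z}_2^2$-flow of largest support is nowhere zero
(Lemma~\ref{lem:flow}). So in characteristic $2$, for loopless graphs without
disjoint cycles, only $\F_2$ imposes a condition (Theorem~\ref{thm:char2}).
This recovers \cite[Thm.~6.2]{Ganguly} without the $8$-flow theorem
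\cite{Jaeger}, and shows that the condition stated there for $\F_4$ always
holds.

\item \emph{$3$-connected graphs.} Together, these two items give the main
theorem: for $G$ simple and $3$-connected, $\cS(G)$ has a representation over
$\F$ exactly when $\charF=2$, no two cycles of $G$ are vertex-disjoint, and
$|\F|>2$ or $G\cong K_5$ (Theorem~\ref{thm:main}).

\item \emph{Characteristic $\neq2$.} The main theorem no longer depends on the
classification of all graphs in characteristic $\neq2$
\cite[Thm.~5.1]{Ganguly}. We nevertheless give a short proof of that result,
by a reduction to three vertices (Theorem~\ref{thm:odd}).
\end{enumerate}

Several ingredients come from earlier work. The two explicit representations,
the use of cycles with two stars, and the idea of contracting towards triangles
in item~4 are Ganguly's. The representations are instances of Zaslavsky's lift
and signed incidence matrices \cite{Zaslavsky82,Zaslavsky03}. Attaching a
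hyperplane to each vertex is the method by which Geelen, Gerards and Whittle
\cite{GGW} show that a $3$-connected representable quasi-graphic matroid is a
frame or a lifted-graphic matroid; see also \cite{Seymour,FPS}. What we add to
it is the use of isotropy for two vertices at a time, which rules out the frame
alternative. Kempe changes are classical, and we claim no novelty for the
statements of the graph-theoretic Lemmas~\ref{lem:flow} and~\ref{lem:K5}. We do
not revisit the normal form, the obstructions for arbitrary graphs in
characteristic $2$, or the rank enumerators of \cite{Ganguly}.

\subsection{Paper organization}
Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:tools}
restates representability in terms of independent sets. The common vector is
found in Section~\ref{sec:common}, and the proof of the main theorem is
completed in Section~\ref{sec:char2}. Section~\ref{sec:odd}, on characteristic
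$\neq2$, can be read directly after Section~\ref{sec:tools}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and flows}\label{subsec:graphs}

Graphs $G=(V,E)$ are finite and may have loops and parallel edges, which give
cycles of lengths $1$ and $2$. We identify a cycle or a forest with its edge
set, and \emph{disjoint} cycles are vertex-disjoint. A \emph{bridge} is an edge
on no cycle. A $k$-connected graph has more than $k$ vertices. The unit vector
of $v$ in $\F^V$ is $\one_v$.

For loopless $G$, let $G^\circ$ be $G$ with its bridges removed. A set of edges
is \emph{even} if it has even degree at every vertex. We use two standard
facts: an even set is an edge-disjoint union of cycles, and any two edges of a
$2$-connected simple graph lie on a common cycle.

Let $\Lambda$ be an abelian group in which $2\alpha=0$ for all $\alpha$. A
\emph{$\Lambda$-flow} on a loopless graph assigns elements of $\Lambda$ to the
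edges so that the values at each vertex sum to $0$. It is \emph{nowhere-zero}
if no value is $0$. Adding a constant on an even set turns a flow into a flow.

\subsection{Chow's matroid and its representations}

Let $J=E\sqcup E^*$, where $E^*=\{e^*:e\in E\}$, and put $e^{**}=e$. A set
$S\subseteq J$ is \emph{admissible} if it contains no pair $\{e,e^*\}$. We view
such a set as a spanning subgraph $G[S]$ of $G$ in which some edges are
\emph{starred}.

\begin{definition}[Chow \cite{Chow}]\label{def:chow}
An admissible set $S$ is \emph{independent in $\cS(G)$} if each component of
$G[S]$ either has no cycle, or has exactly one cycle and an odd number of stars
on that cycle. The \emph{bases} of $\cS(G)$ are the maximal independent sets.
\end{definition}

We shall need no other property of $\cS(G)$.

\begin{definition}[Representations \cite{BGW}]\label{def:rep}
Let $H=[H_1\mid H_2]$ be a matrix over $\F$ with $k$ rows and rank $k$, whose
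two blocks have columns indexed by $E$ and by $E^*$. It \emph{represents}
$\cS(G)$ if $H_1H_2^T=H_2H_1^T$ and the bases of $\cS(G)$ are exactly the
admissible $k$-sets with linearly independent columns.
\end{definition}

Write $x_a$ for the column of $a\in J$, and put
$x\wedge y=x\otimes y-y\otimes x$. The condition $H_1H_2^T=H_2H_1^T$, called
\emph{isotropy}, reads
\begin{equation}\label{eq:iso}
 \sum_{e\in E}x_e\wedge x_{e^*}=0 .
\end{equation}
Applying a linear functional $\varphi$ to the first tensor factor gives
\begin{equation}\label{eq:rel}
 \sum_{e\in E}\big(\varphi(x_e)\,x_{e^*}-\varphi(x_{e^*})\,x_e\big)=0 .
\end{equation}

\section{Independent sets in a representation}\label{sec:tools}

The following is a form of \cite[Lemma~3.1]{Ganguly}.

\begin{lemma}\label{lem:span}
Let the vectors $x_a$, $a\in J$, satisfy \eqref{eq:iso}, and let $I$ be maximal
among the admissible sets whose vectors are linearly independent. Then the
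vectors of $I$ span every $x_a$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a functional that vanishes on the vectors of $I$. By
maximality it also vanishes on both vectors of each pair that $I$ misses. Hence
$\varphi(x_{a^*})=0$ unless $a\in I$. The coefficient of $x_a$ in
\eqref{eq:rel} is $\pm\varphi(x_{a^*})$, so \eqref{eq:rel} is a relation among
the vectors of $I$. All its coefficients are therefore zero, and $\varphi$
vanishes on every $x_a$.
\end{proof}

\begin{definition}[Realizations]
A \emph{realization} of $G$ over $\F$ is a family $(x_a)_{a\in J}$ in an
$\F$-vector space that satisfies \eqref{eq:iso}, and in which an admissible set
is linearly independent if and only if it is independent in $\cS(G)$. We write
$U$ for the span of all the $x_a$, and $X$ for the span of the unstarred
vectors $x_e$.
\end{definition}

\begin{corollary}\label{cor:real}
$\cS(G)$ is $\F$-representable if and only if $G$ has a realization over $\F$.
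\end{corollary}
\begin{proof}
In a representation, Lemma~\ref{lem:span} extends each linearly independent
admissible set to an admissible basis of $\F^k$, that is, to a basis of
$\cS(G)$. Subsets of bases are linearly independent, so the columns form a
realization. Conversely, in a realization Lemma~\ref{lem:span} shows that the
bases of $\cS(G)$ are the admissible bases of $U$. Coordinates on $U$ then give
a representation.
\end{proof}

\begin{lemma}\label{lem:basic}
Every realization has the following properties.
\begin{enumerate}
\item[\textup{(P1)}] The vectors $x_e$ of a set of edges are linearly
independent if and only if the set is a forest.
\item[\textup{(P2)}] The vectors of a cycle with an even number of stars
satisfy a relation, unique up to a scalar, in which all coefficients are
nonzero.
\item[\textup{(P3)}] If $e$ lies on a cycle, then $x_{e^*}\notin X$. If
moreover only one component of $G$ has a cycle, then $U=X\oplus\F x_{e^*}$.
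\end{enumerate}
\end{lemma}
\begin{proof}
(P1) is Definition~\ref{def:chow} for sets without stars, and the set in (P2)
is minimally dependent. For (P3), let $e$ lie on the cycle $C$, and extend
$C\setminus\{e\}$ to a maximal forest $Y$. Then $Y$ spans $X$, and
$Y\cup\{e^*\}$ is independent. If no other component has a cycle, this set is
maximal independent, so it spans $U$ by Lemma~\ref{lem:span}.
\end{proof}

\section{The obstruction: a common vector}\label{sec:common}

\begin{proposition}\label{prop:common}
In every realization of a $3$-connected simple graph there are a vector
$c\in U\setminus X$ and nonzero scalars $s_e,t_e$ such that
\[ x_{e^*}=t_e\,(x_e+s_e\,c)\qquad\text{for all }e\in E . \]
\end{proposition}
\begin{proof}
By (P1) and (P3), $\dim X=|V|-1$ and $\dim U=|V|$.

\emph{Step 1. For each vertex $v$ there is a functional $\varphi_v$ on $U$ that
is nonzero on both $x_e$ and $x_{e^*}$ if $e$ is incident with $v$, and zero on
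both otherwise.} The graph $G-v$ is $2$-connected. Take a spanning tree $Y$ of
$G-v$ and a further edge $f$ of $G-v$. The independent set $B=Y\cup\{f^*\}$
spans a hyperplane of $U$; let $\varphi_v$ have this hyperplane as its kernel.
If $e$ is incident with $v$, then $B\cup\{e\}$ and $B\cup\{e^*\}$ are
independent, so both values are nonzero. If $e$ is an edge of $G-v$, then $Y$
spans $x_e$, so $\varphi_v(x_e)=0$. If also $e\neq f$, take a cycle of $G-v$
through $e$ and $f$, and star these two edges. By (P2), $x_{e^*}$ is a
combination of $x_{f^*}$ and unstarred vectors of $G-v$, so
$\varphi_v(x_{e^*})=0$.

\emph{Step 2. The space $N=\bigcap_{v}\ker\varphi_v$ satisfies $N\cap X=0$, and
hence $\dim N\le1$.} Write a nonzero $x\in X$ in the basis given by a spanning
tree of $G$. The edges with nonzero coefficient form a forest, and
$\varphi_v(x)\neq0$ for any leaf $v$ of this forest.

\emph{Step 3.} Let $e=uv$. Take $\varphi=\varphi_u$ in \eqref{eq:rel} and apply
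$\varphi_v$. No other edge is incident with both $u$ and $v$, so
\[ \varphi_u(x_e)\,\varphi_v(x_{e^*})=\varphi_u(x_{e^*})\,\varphi_v(x_e). \]
Thus the nonzero ratio $t_e=\varphi_u(x_{e^*})/\varphi_u(x_e)$ is the same for
both ends of $e$. The vector $t_e^{-1}x_{e^*}-x_e$ is therefore annihilated by
$\varphi_u$ and $\varphi_v$, and by Step~1 it is annihilated by all the other
$\varphi_w$. It lies in $N$, and it is nonzero by (P3). By Step~2 we may take
$c$ to be a generator of $N$.
\end{proof}

\begin{corollary}\label{cor:necessity}
If a $3$-connected simple graph has a realization over $\F$, then $\charF=2$
and the graph has no two disjoint cycles.
\end{corollary}
\begin{proof}
Only linear dependence matters from here on, so we may rescale and assume
$x_{e^*}=x_e+s_ec$. Let $C$ be a cycle, and let
$\sum_{e\in C}\lambda_ex_e=0$ be its relation (P2). If the edges of
$A\subseteq C$ are starred, the combination of the vectors of $C$ with
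coefficients $\mu_e$ is
\begin{equation}\label{eq:comb}
 \sum_{e\in C}\mu_ex_e+\Big(\sum_{e\in A}\mu_es_e\Big)c .
\end{equation}

Let $A=\{e,f\}$. By (P2), \eqref{eq:comb} vanishes for some $\mu\neq0$. Since
$c\notin X$, this $\mu$ is a multiple of $\lambda$, and
$\lambda_es_e+\lambda_fs_f=0$. These equations for the three pairs among any
three edges of $C$ give $2\lambda_es_e=0$. Hence $\charF=2$.

Let $A=\{e\}$ and $\mu=\lambda$. Then \eqref{eq:comb} equals $\lambda_es_ec$,
so every cycle with one star spans $c$. Two disjoint cycles with one star each
would form an independent set, and their spans would meet only in $0$.
\end{proof}

\section{Characteristic two}\label{sec:char2}

\subsection{Graphs without two disjoint cycles}

\begin{lemma}\label{lem:flow}
A loopless graph with no vertex of degree $1$ and no two disjoint cycles has a
nowhere-zero $\mathbb{Z}_2^2$-flow.
\end{lemma}
\begin{proof}
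Take a $\mathbb{Z}_2^2$-flow with as few zero edges as possible. The zero edges
form a forest, since otherwise we could add a nonzero constant on a cycle of
them. Suppose that there is a zero edge, and let $P$ be a maximal path of zero
edges, with ends $u$ and $v$. Each end meets only one zero edge, so $u$ meets an
edge of some value $\alpha\neq0$, and $v$ an edge of some value $\beta\neq0$.

Choose $\gamma\in\mathbb{Z}_2^2\setminus\{0,\alpha,\beta\}$. Reducing the flow
modulo $\{0,\gamma\}$ shows that the set $D$ of edges with values outside
$\{0,\gamma\}$ is even. It has an edge at $u$ and an edge at $v$, so it contains
a cycle through $u$ and a cycle through $v$. These cycles meet, and hence $D$
contains a path $Q$ from $u$ to $v$. Add $\gamma$ on the even set $P\sqcup Q$.
The edges of $P$ become nonzero and those of $Q$ stay nonzero, a contradiction.
\end{proof}

\begin{theorem}\label{thm:char2}
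Let $\charF=2$, and let $G$ be loopless with no two disjoint cycles. The
following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\cS(G)$ is $\F$-representable.
\item[\textup{(b)}] $|\F|>2$, or all degrees of $G^\circ$ are even.
\item[\textup{(c)}] $G^\circ$ has a nowhere-zero $(\F,+)$-flow.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). We may assume that $\F=\F_2$ and that $G$ has a cycle.
Only one component has a cycle, so by (P3) a realization has a functional
$\varphi$ with kernel $X$, and the set $D=\{e:\varphi(x_{e^*})=1\}$ contains
every edge of $G^\circ$. Equation \eqref{eq:rel} reads $\sum_{e\in D}x_e=0$. By
(P2) the unstarred vectors of any cycle also sum to $0$. Removing cycles from
$D$ one at a time therefore leaves a forest whose vectors sum to $0$, and this
forest is empty by (P1). So $D$ is an edge-disjoint union of cycles. Hence
$D=E(G^\circ)$, and this set is even.

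(b)$\Rightarrow$(c). If $|\F|>2$, then $(\F,+)$ contains $\mathbb{Z}_2^2$, and
Lemma~\ref{lem:flow} applies to $G^\circ$. If all degrees of $G^\circ$ are
even, the constant $1$ is a flow.

(c)$\Rightarrow$(a). We use the lift of \cite[Prop.~6.1]{Ganguly}. Let
$\lambda$ be the flow. In $\F^V\oplus\F c$ put, for $e=uv$,
\[ x_e=\one_u+\one_v,\qquad
 x_{e^*}=\begin{cases}\lambda_e(x_e+c)&\text{if $e$ is not a bridge,}\\
 x_e&\text{if $e$ is a bridge.}\end{cases} \]
The sum in \eqref{eq:iso} is
$\big(\sum_{e\in E(G^\circ)}\lambda_ex_e\big)\wedge c$, which is $0$ because
$\lambda$ is a flow.

Once the factors $\lambda_e$ are removed, all coordinates lie in $\F_2$, and
linear dependence can be tested over $\F_2$. An even set contains no bridge. So
an admissible set $S$ is linearly dependent exactly when $G[S]$ contains a
nonempty even set with an even number of stars. If $G[S]$ has at most one
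cycle, this agrees with Definition~\ref{def:chow}. If $G[S]$ has distinct
cycles $C$ and $C'$, they meet, so $S$ is dependent in $\cS(G)$. It is also
linearly dependent, because one of the nonempty even sets $C$, $C'$ and
$C\mathbin{\triangle}C'$ has an even number of stars. Thus we have a
realization.
\end{proof}

\subsection{$3$-connected graphs}

The next lemma is the two-cycle case of the theorem of Corr\'adi and Hajnal
\cite{CH}. We include the standard shortest-cycle argument.

\begin{lemma}\label{lem:K5}
The only simple graph with minimum degree at least $4$ and no two disjoint
cycles is $K_5$.
\end{lemma}
\begin{proof}
Let $C$ be a shortest cycle of such a graph $G$. It has no chord, so
$T=G-V(C)$ is a nonempty forest. A vertex of degree at most $1$ in $T$ has at
least three neighbours on $C$. Two of them are within distance $|C|/3$ along
$C$, so $|C|\le|C|/3+2$, and $C$ is a triangle $v_1v_2v_3$. Consequently $T$
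has no isolated vertex, and each leaf of $T$ is adjacent to $v_1,v_2,v_3$.

Let $P$ be a path in $T$ between two leaves $u$ and $w$. A third leaf $t$ would
give disjoint cycles $v_1uPwv_1$ and $tv_2v_3$, so $T=P$. An inner vertex $s$
of $P$ would have a neighbour on $C$, say $v_1$, and would give disjoint cycles
$v_1uPsv_1$ and $wv_2v_3$. So $T$ is a single edge, and $G\cong K_5$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
For a field $\F$ and a $3$-connected simple graph $G$, the matroid $\cS(G)$ has
a representation over $\F$ if and only if the following three conditions hold:
$\charF=2$; no two cycles of $G$ are vertex-disjoint; and $|\F|>2$ or
$G\cong K_5$.
\end{theorem}
\begin{proof}
The first two conditions are necessary by Corollaries~\ref{cor:real}
and~\ref{cor:necessity}. Assume that they hold. As $G^\circ=G$,
Theorem~\ref{thm:char2} says that $\cS(G)$ is representable exactly when
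$|\F|>2$ or all degrees of $G$ are even. All degrees are at least $3$, so by
Lemma~\ref{lem:K5} they are all even exactly when $G\cong K_5$.
\end{proof}

\section{Characteristic different from two}\label{sec:odd}

In this section $G$ is an arbitrary graph. A \emph{parallel class} is a
nonempty set consisting of all edges between two given distinct vertices.

\begin{theorem}\label{thm:odd}
Let $\charF\neq2$. The matroid $\cS(G)$ has a representation over $\F$ if and
only if every parallel class that consists of a single edge is a bridge.
\end{theorem}
\begin{proof}
\emph{Sufficiency.} The construction is that of \cite[Thm.~5.1]{Ganguly}.
Orient parallel edges alike. On each class with at least two edges choose
nonzero scalars $\lambda_e$ with sum $0$, using pairs $1,-1$ and, if the class
has odd size, one triple $1,1,-2$. Put $\lambda_e=1$ on loops. For an edge $e$
from $u$ to $v$, let $x_e=\one_u-\one_v$. Let $x_{e^*}=x_e$ if $e$ is a bridge,
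and $x_{e^*}=\lambda_e(\one_u+\one_v)$ otherwise. Each loop and each class
contributes $0$ to \eqref{eq:iso}.

Let $S$ be admissible and $K$ a component of $G[S]$. A vector in $\F^{V(K)}$ is
orthogonal to the vectors of $K$ exactly when it has opposite values at the
ends of each starred non-bridge of $G$ in $K$, and equal values at the ends of
the other edges of $K$. Such vectors form a line if every cycle of $K$ has an
even number of stars, and the zero space otherwise. The vectors of $K$ thus
have rank $|V(K)|-1$ in the first case and $|V(K)|$ in the second. This rank
equals $|E(K)|$ exactly when $K$ is as in Definition~\ref{def:chow}. Different
components use different coordinates, so we have a realization.

\emph{Necessity.} Given a realization and a parallel class $\Pi$, put
$B_\Pi=\sum_{e\in\Pi}x_e\wedge x_{e^*}$. Loops have $x_e=0$, so \eqref{eq:iso}
becomes
\begin{equation}\label{eq:classes}
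 \sum_\Pi B_\Pi=0 .
\end{equation}
By (P2) for cycles of length $2$, $B_\Pi$ is a multiple of $x_e\wedge x_{e^*}$
for any $e\in\Pi$. If $e$ is not a bridge, then $x_e\wedge x_{e^*}\neq0$ by
(P1) and (P3). Call $\Pi$ \emph{active} if its edges are not bridges and
$B_\Pi\neq0$. A class consisting of one edge that is not a bridge is active, so
it suffices to show that active classes do not exist. Suppose that they do, and
take an example with the fewest vertices.

Let $f$ be an edge that is not a loop. The images in $U/\F x_f$ of the vectors
of the other edges realize $G/f$. Indeed, the term of $f$ drops out of
\eqref{eq:iso}, and $S\cup\{f\}$ is independent in $\cS(G)$ exactly when $S$ is
independent in $\cS(G/f)$, because contracting an unstarred edge preserves the
number of cycles in a component and the stars on its cycle if that is unique.
Suppose that $\Pi$ is active, that $f\notin\Pi$, and that no triangle contains
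$f$ and an edge of $\Pi$. Then $\Pi$ is still a parallel class of $G/f$, and
its edges are not bridges there. So the image of $x_e\wedge x_{e^*}$ is nonzero
for $e\in\Pi$, and $\Pi$ remains active, contrary to minimality. Therefore:
\begin{itemize}
\item[$(*)$] every non-loop edge outside an active class lies on a triangle
with an edge of that class.
\end{itemize}

Disregard the loops and the vertices that meet no other edge. Let $u,v$ be the
ends of an active class. By $(*)$, each of the other vertices $w_1,\dots,w_r$
has neighbourhood $\{u,v\}$. In particular $G$ has no bridge, so by
\eqref{eq:classes} there is a second active class, say between $u$ and $w_1$.
An edge $vw_2$ would violate $(*)$ for this class. Hence $r=1$, and there are
just three classes.

Choose edges $e_1,e_2,e_3$, one from each class, and write $x_i=x_{e_i}$ and
$y_i=x_{e_i^*}$. By \eqref{eq:classes}, the three tensors $x_i\wedge y_i$ are
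linearly dependent, and rescaling the six vectors does not change this. The
$y_i$ are linearly independent, since they form a triangle with three stars. By
(P2) we may rescale so that $x_3=y_1-y_2$ and $x_1=y_2-y_3$. Also by (P2),
$x_2$ lies in the span of $x_1,x_3$ and in the span of $y_1,y_3$, so we may
take $x_2=y_3-y_1$. In terms of the linearly independent tensors
$p_1=y_2\wedge y_3$, $p_2=y_3\wedge y_1$ and $p_3=y_1\wedge y_2$,
\[ x_1\wedge y_1=-(p_2+p_3),\quad x_2\wedge y_2=-(p_3+p_1),\quad
 x_3\wedge y_3=-(p_1+p_2). \]
The coefficient matrix has determinant $-2\neq0$, a contradiction.
\end{proof}

\begin{remark}
The last computation is a form of the classical fact that the three diagonals
of a complete quadrilateral are concurrent only in characteristic~$2$.
\end{remark}

\end{document}
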